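\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Kinf}{\mathbb K_\infty}
\newcommand{\puis}{\mathscr P}
\newcommand{\Hahn}{\mathscr H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cond}[1]{(\mathcal O_{#1})}
\newcommand{\pcond}[1]{(\puis\text{--}\mathcal O_{#1})}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

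\title{A short proof of the purity theorem for Mahler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faverjon and Roques proved that three growth conditions on the heights of
coefficients pass from a generalized Mahler series to a full basis of
solutions of its minimal Mahler equation. We give a short proof of this
purity theorem, built on one notion, that of a triangular family in a Mahler
module. Its only outside ingredient is a criterion of Adamczewski, Bell and
Smertnig for a single power series, which the original proof also uses. In a
separate section we derive this criterion from Cramer's rule, the product
formula and Jensen's inequality. The purity theorem thus no longer depends on
Mahler's transcendence method.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main results}

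A purity theorem asserts that an arithmetic property of one solution of a
linear functional equation is shared by the others, provided the equation is
minimal. The classical instances concern differential equations. They are due
to D.~and G.~Chudnovsky \cite{CC85} for $G$-functions and to Andr\'e
\cite{And00} for $E$-functions and other arithmetic Gevrey series. Faverjon
and Roques \cite{FR} found an analogue for Mahler equations. Our purpose is to
give a much shorter proof of their theorem.

Fix an integer $p\ge2$. Let $\Kinf=\bigcup_{k\ge1}\Qb(z^{1/k})$, and let
$\puis\subset\Hahn$ be the fields of Puiseux series and of Hahn series (series
with well-ordered support in $\QQ$) over $\Qb$. We write $\val$ for the
$z$-adic valuation and $\phi$ for the automorphism $z\mapsto z^p$ of these
fields. A \emph{$p$-Mahler equation} of order $d$ is an equation
\begin{equation}\label{eq:mahler}
a_0y+a_1\phi(y)+\cdots+a_d\phi^d(y)=0,\qquad a_i\in\Kinf,\quad a_0a_d\ne0 .
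\end{equation}
Its solutions are called $p$-Mahler. A \emph{full basis} consists of $d$
solutions that are linearly independent over $\Qb$.

\subsection{Generalized $p$-Mahler series}
As in \cite{FR}, solutions are taken in a commutative ring $\cR\supset\Hahn$
to which $\phi$ extends as an automorphism with fixed ring $\Qb$, and which
contains units $e_c$ ($c\in\Qb^\times$) and an element $\ell$ with
\[
\phi(e_c)=ce_c,\qquad \phi(\ell)=\ell+1 .
\]
For $t\ge0$ and $\omega=(\alpha,\lambda,\delta)\in
\ZZ_{\ge0}^t\times(\Qb^\times)^t\times\QQ_{>0}^t$, let
\[
\xi_\omega=\sum_{k_1,\dots,k_t\ge1}\ \prod_{i=1}^t
k_i^{\alpha_i}\,\lambda_i^{k_1+\cdots+k_i}\,
z^{-\delta_i/p^{k_1+\cdots+k_i}}\in\Hahn ,
\]
so that $\xi_\omega=1$ when $t=0$. We call the elements $\xi_\omega e_c\ell^j$,
$j\ge0$, \emph{monomials}. A \emph{generalized $p$-Mahler series} is a finite
sum
\begin{equation}\label{eq:gen}
f=\sum_{c,j,\omega}f_{c,j,\omega}\,\xi_\omega e_c\ell^j
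\end{equation}
whose coefficients $f_{c,j,\omega}$ are $p$-Mahler Puiseux series.

\subsection{Purity theorem}
Let $H$ be the absolute Weil height and $h=\log H$; see \cite[Chapter~3]{Wal00}
for their basic properties. Put
\[
\psi_1(x)=x,\qquad \psi_2(x)=\log^2x,\qquad \psi_3(x)=\log x .
\]
A Puiseux series $\sum u_\gamma z^\gamma$ satisfies $\cond r$ if, for some
$C>0$, we have $h(u_\gamma)\le C\psi_r(H(\gamma))$ for all but finitely many
$\gamma$. A generalized $p$-Mahler series satisfies $\pcond r$ if it has a
decomposition \eqref{eq:gen} in which every coefficient satisfies $\cond r$.

\begin{theo}[Purity Theorem, \cite{FR}]\label{thm:purity}
Let $r\in\{1,2,3\}$ and let $f$ be a generalized $p$-Mahler series satisfying
$\pcond r$. The minimal $p$-Mahler equation of $f$ over $\Kinf$ has a full
basis of generalized $p$-Mahler series satisfying $\pcond r$.
\end{theo}

Like Faverjon and Roques, we use the following criterion. Let
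$\cZ_1=\Qb^\times$, let $\cZ_2$ be the set of roots of unity, and let $\cZ_3$
be the set of roots of unity whose order is not coprime to $p$.

\begin{theo}[Adamczewski, Bell, Smertnig
{\cite[Theorems 1.1, 6.1, 7.1]{ABS}}]\label{thm:abs}
Let $r\in\{1,2,3\}$ and let $f\in\Qb[[z]]$ solve an equation \eqref{eq:mahler}
with coefficients in $\Qb[z]$. Then $f$ satisfies $\cond r$ if and only if it
solves such an equation in which all nonzero roots of $a_0$ lie in $\cZ_r$.
\end{theo}

In \cite{ABS} the condition is placed on the \emph{$p$-Mahler denominator} of
$f$, a generator of the ideal formed by the possible $a_0$; this amounts to
the same. The criterion says nothing about the other solutions of the
equation.

\subsection{Earlier work and the present proof}
We keep the plan of \cite{FR}: annihilate $f$ by an operator whose coefficient
$a_0$ has suitably located roots, then solve. In \cite{FR}, the first half is a
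double induction for series with integer exponents, and this restriction is
lifted with the help of a uniqueness theorem for the decompositions
\eqref{eq:gen}. The second half rests on a reduction of Mahler systems to
constant coefficients over $\Hahn$. That reduction uses the cyclic vector
lemma, factorization by slopes \cite{Roq24}, a result on regular singular
systems \cite{Roq18}, and a filtered algebra built from the $\xi_\omega$.
Faverjon and Poulet \cite{FP} made the reduction effective, and \cite{FR2}
reformulates purity in terms of Hahn series.

None of these tools is needed here. The monomials, and a suitable basis of any
Mahler module, obey relations of the same triangular shape, so the single
identity \eqref{eq:key} serves for both halves. Moreover, we establish the
growth of the coefficients in an abstract module, where they are coordinates
in a basis, and only afterwards map this module to $\cR$. Hence we never study
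linear relations between the $\xi_\omega$, or their products.

Some elementary devices are borrowed, and proved again below. The recursion
\eqref{eq:rec}, the removal of terms of positive valuation and the twisting of
operators by constants come from \cite[Sections 2, 4 and 7]{FR}. The
extraction of a right factor of order one comes from \cite{Roq24}.

\subsection{Organization of the paper}
Section~\ref{sec:hahn} treats the monomials and Section~\ref{sec:mod} treats
Mahler modules. Section~\ref{sec:den} extends Theorem~\ref{thm:abs} to
triangular families, and Section~\ref{sec:proof} completes the proof of
Theorem~\ref{thm:purity}. A reader who accepts the published
Theorem~\ref{thm:abs} can stop there. Section~\ref{sec:abs} proves
Theorem~\ref{thm:abs} without the transcendence theory used in \cite{ABS}.

\section{Hahn series and triangular families}\label{sec:hahn}

Let $\cD=\puis[\phi]$ be the ring of operators $\sum_{i\ge0}a_i\phi^i$, with
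the rule $\phi a=\phi(a)\phi$. Thus $\cR$ is a left $\cD$-module. Let $\cA$ be
the $\Qb$-algebra spanned by the $z^{-\delta}$ with $\delta\in\QQ_{\ge0}$, and
let $\cE\subset\cR$ be the $\cA$-span of the monomials.

\begin{defi}
A family $\eta_1,\dots,\eta_n$ in a left $\cD$-module is \emph{triangular} if,
for every $i$,
\begin{equation}\label{eq:tri}
\phi(\eta_i)=c_i\eta_i+\sum_{j<i}b_{ij}\eta_j
\quad\text{with } c_i\in\Qb^\times,\ b_{ij}\in\cA .
\end{equation}
\end{defi}

The family need not be linearly independent. A concatenation of triangular
families is triangular.

\begin{lem}\label{lem:mono}
\textup{(a)} Every finite set of monomials is contained in a triangular family.

\textup{(b)} For every $c\in\Qb^\times$, we have $(\phi-c)\cE=\cE$.
\end{lem}

\begin{proof}
Let $\cX$ be the $\Qb$-span of the sequences $n\mapsto n^\alpha\nu^n$, where
$\alpha\in\ZZ_{\ge0}$ and $\nu\in\Qb^\times$, and let $(\tau s)(n)=s(n+1)$.
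Then
\[
(\tau-c)(n^\alpha\nu^n)=(\nu-c)\,n^\alpha\nu^n
+\nu\sum_{i<\alpha}\binom{\alpha}{i}n^i\nu^n .
\]
By induction on $\alpha$, every $n^\alpha\nu^n$ lies in $(\tau-c)\cX$ (when
$\nu=c$, apply the formula with $\alpha+1$). So $\tau-c$ maps $\cX$ onto
itself. Since it kills $c^n$, the value at $1$ of a preimage can be
prescribed. The same computation shows that $\phi-c$ maps the $\Qb$-span $\cC$
of the $e_\nu\ell^\alpha$ onto itself.

For $s\in\cX$ and $g\in\Hahn$ with support in $\QQ_{<0}$, put
$[s,g]=\sum_{n\ge1}s(n)\phi^{-n}(g)$. This is a Hahn series, because for each
$\varepsilon>0$ only finitely many $\phi^{-n}(g)$ have a term of exponent at
most $-\varepsilon$. If $t\ge1$, the definition of $\xi_\omega$ reads
\begin{equation}\label{eq:rec}
\xi_\omega=[\,n^{\alpha_1}\nu^n,\ z^{-\delta_1}\xi_{\omega'}\,],
\qquad \nu=\lambda_1\cdots\lambda_t,
\end{equation}
where $\omega'$ is obtained by deleting $\alpha_1,\lambda_1,\delta_1$. For
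$x\in\Hahn$ and $b,c\in\Qb^\times$, direct computation gives
\begin{align}
(\phi-c)[s,g]&=[(\tau-c)s,g]+s(1)g,\label{eq:shift}\\
(\phi-bc)(xe_b\ell^j)&=b\,(\phi(x)-cx)\,e_b\ell^j
+b\,\phi(x)\,e_b\bigl((\ell+1)^j-\ell^j\bigr).\label{eq:log}
\end{align}

(a) Give $\eta=\xi_\omega e_b\ell^j$ the weight $(j,t,\alpha_1)$, with
$\alpha_1=0$ and $\nu=1$ if $t=0$. Order the weights lexicographically; this
is a well-order. By \eqref{eq:rec} and \eqref{eq:shift},
$(\phi-\nu)\xi_\omega$ is an $\cA$-linear combination of series $\xi$ with
smaller $(t,\alpha_1)$. By \eqref{eq:log}, $(\phi-b\nu)\eta$ is then an
$\cA$-linear combination of finitely many monomials of smaller weight. By
induction and concatenation, these lie in a triangular family, to which we can
append $\eta$. A further concatenation proves (a). We also see that $\cE$ is
stable under $\phi$.

(b) Let $\cV$ be the $\Qb$-span of the series $g=z^{-\delta}\xi_\omega$ with
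$\delta>0$ and of the corresponding $[s,g]$ with $s\in\cX$. By \eqref{eq:rec},
these $[s,g]$ span the same space as the $\xi_\omega$ with $t\ge1$. So $\cE$ is
spanned over $\Qb$ by $\cC$ and the spaces $\cV e_b\ell^j$. The space $\cV$ is
stable under $\phi$, by \eqref{eq:shift} and because $\phi(\xi_\omega)$ lies in
the $\cA$-span of the series $\xi$. In \eqref{eq:shift} we may prescribe both
$(\tau-c)s$ and $s(1)$. Hence $(\phi-c)\cV=\cV$ for every $c$. Now
\eqref{eq:log} and induction on $j$ show that $(\phi-c)\cE$ contains every
$\cV e_b\ell^j$. It also contains $\cC$.
\end{proof}

\section{Equations and modules}\label{sec:mod}

\begin{prop}\label{prop:tri}
Let $m$ be an element of a left $\cD$-module. Suppose that $Lm=0$, where
$L=\sum_{i=0}^da_i\phi^i\in\cD$ and $a_0a_d\ne0$. Then $m$ lies in the
$\puis$-span of a triangular family of length $d$.
\end{prop}

\begin{proof}
We use induction on $d$. If $d=0$, then $m=0$. Let $d\ge1$, and normalize
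$a_0=1$.

\smallskip\noindent\textbf{Step 1: a right factor.}
Let $\mu=\max_{i\ge1}\bigl(-\val(a_i)/(p^i-1)\bigr)$. For $i\ge1$, the series
$\tilde a_i=z^{(p^i-1)\mu}a_i$ lie in a common ring $\Qb[[z^{1/k}]]$, and at
least one has a nonzero constant term. So $1+\sum_{i\ge1}\tilde a_i(0)X^i$ has
a root $c\in\Qb^\times$. The map
\[
v\longmapsto-\sum_{i\ge1}\tilde a_ic^i\phi^i(v)
\]
sends $1+z^{1/k}\Qb[[z^{1/k}]]$ to itself and multiplies the valuation of
differences by at least $p$. It therefore has a fixed point $v$, and
$u=z^\mu v\in\puis^\times$ satisfies $\sum_{i\ge0}a_ic^i\phi^i(u)=0$. Thus, in
the ring $\cD$,
\[
L\cdot u=\sum_{i=0}^da_i\phi^i(u)\,(\phi^i-c^i)=L'\cdot(\phi-c),
\]
where $L'$ has order $d-1$ and constant term $-u/c\ne0$. Put $\eta=u^{-1}m$.
Then $L'$ kills $(\phi-c)\eta$. By induction, there is a triangular family
$\eta_1,\dots,\eta_{d-1}$, satisfying \eqref{eq:tri}, with
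\[
(\phi-c)\eta=\sum_{j<d}b_j\eta_j,\qquad b_j\in\puis .
\]

\noindent\textbf{Step 2: moving the $b_j$ into $\cA$.}
Suppose that some $b_j$ is not in $\cA$, and take the largest such $j$. Write
$b_j=b^-+b^+$ with $b^-\in\cA$ and $\val b^+>0$. The Puiseux series
$w=\sum_{n\ge0}c_j^nc^{-n-1}\phi^n(b^+)$ satisfies $c_j\phi(w)-cw=-b^+$. So
replacing $\eta$ by $\eta+w\eta_j$ turns $b_j$ into $b^-$ and leaves $b_i$
unchanged for $i>j$. After at most $d-1$ replacements, the family
$\eta_1,\dots,\eta_{d-1},\eta$ is triangular. Its $\puis$-span has not
changed, so it contains $m$.
\end{proof}

\section{$p$-Mahler denominators}\label{sec:den}

Fix $r\in\{1,2,3\}$. Let $\cB\supset\cA$ be the $\Qb$-span of the $z^\gamma$,
$\gamma\in\QQ$, and let $\puis_r$ be the set of $p$-Mahler Puiseux series
satisfying $\cond r$.

The set $\puis_r$ is a $\cB[\phi]$-module. Indeed, $u$ is $p$-Mahler exactly
when the $\phi^i(u)$, $i\ge0$, span a finite-dimensional $\Kinf$-space.
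Condition $\cond r$ is preserved by $\Qb$-linear combinations, since $h(xy)$
and $h(x+y)$ are at most $h(x)+h(y)+\log2$. It is also invariant under
$u\mapsto z^\delta u(z^\kappa)$ for $\delta\in\QQ$ and $\kappa\in\QQ_{>0}$,
since $H(\kappa\gamma+\delta)/H(\gamma)$ is bounded above and away from $0$.

Let $\cL_r$ be the set of operators $L=\sum a_i\phi^i\in\cB[\phi]$ such that,
for some $k\ge1$, $a_0(z^k)$ is a nonzero Laurent polynomial whose nonzero
roots lie in $\cZ_r$. Since $\zeta^n\in\cZ_r$ implies $\zeta\in\cZ_r$, any
multiple of $k$ will also do. Hence $\cL_r$ is closed under products. It is
also closed under the twists
\[
L\longmapsto L^{(c)}=\sum a_ic^i\phi^i,\qquad c\in\Qb^\times .
\]
For $u\in\puis$, we have
\begin{equation}\label{eq:crit}
u\in\puis_r\iff Lu=0\ \text{ for some }L\in\cL_r .
\end{equation}
To see this, apply Theorem~\ref{thm:abs} to $z^Nu(z^k)$, with $k$ sufficiently
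divisible and $N$ large. Passing between equations for $u$ and for this series
changes $a_0$ only by the substitution $z\mapsto z^k$ and a power of $z$.

\begin{prop}\label{prop:den}
Let $\eta_1,\dots,\eta_n$ be a triangular family, and let
$m=\sum_iu_i\eta_i$ with $u_i\in\puis$.

\textup{(a)} If all the $u_i$ lie in $\puis_r$, then $Lm=0$ for some
$L\in\cL_r$.

\textup{(b)} The converse holds if the $\eta_i$ are linearly independent over
$\puis$.
\end{prop}

\begin{proof}
By \eqref{eq:tri}, $\phi^k(\eta_j)\in c_j^k\eta_j+\sum_{i<j}\cA\eta_i$ for all
$k\ge0$. So for every $L\in\cB[\phi]$ there are $L_{ij}\in\cB[\phi]$ with
\begin{equation}\label{eq:key}
Lm=\sum_{i=1}^n\Bigl(L^{(c_i)}u_i+\sum_{j>i}L_{ij}u_j\Bigr)\eta_i .
\end{equation}

(a) By \eqref{eq:crit}, we can choose $L\in\cL_r$ with $L^{(c_n)}u_n=0$. Then
$Lm$ is a combination of $\eta_1,\dots,\eta_{n-1}$ with coefficients in
$\puis_r$. Conclude by induction on $n$, as $\cL_r$ is closed under products.

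(b) If $Lm=0$ with $L\in\cL_r$, every coefficient in \eqref{eq:key} vanishes.
Suppose that $u_j\in\puis_r$ for all $j>i$. Then $L^{(c_i)}u_i\in\puis_r$, so
some $L'\in\cL_r$ kills it. As $L'L^{(c_i)}\in\cL_r$, \eqref{eq:crit} gives
$u_i\in\puis_r$. Conclude by descending induction on $i$.
\end{proof}

\section{Purity Theorem: proof of Theorem~\ref{thm:purity}}\label{sec:proof}

By Lemma~\ref{lem:mono}(a), $f$ is a combination of a triangular family with
coefficients in $\puis_r$. By Proposition~\ref{prop:den}(a), it is killed by
some $L\in\cL_r$. Let $L_f\in\Kinf[\phi]$ be a nonzero operator of least order
$d$ that kills $f$. Its constant term is nonzero because $\phi$ is bijective,
and Euclidean division shows that it is a right factor of $L$.

Let $M=\cD/\cD L_f$ and let $m$ be the class of $1$. Then $\dim_\puis M=d$ and
$L_fm=Lm=0$. Proposition~\ref{prop:tri} gives
\[
m=u_1\eta_1+\cdots+u_d\eta_d,\qquad u_i\in\puis,
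\]
with $\eta_1,\dots,\eta_d$ triangular. The $\puis$-span of the $\eta_i$ is a
$\cD$-submodule containing $m$, so it is $M$. The $\eta_i$ therefore form a
basis, and Proposition~\ref{prop:den}(b) shows that every $u_i$ lies in
$\puis_r$.

Let $c_i,b_{ij}$ be the coefficients in \eqref{eq:tri} for this basis. For
$1\le s\le d$, put $x_{s,i}=0$ for $i<s$ and $x_{s,s}=e_{c_s}$. For $i>s$, use
Lemma~\ref{lem:mono}(b) to choose successively $x_{s,i}\in\cE$ with
\[
(\phi-c_i)x_{s,i}=\sum_{j<i}b_{ij}x_{s,j}.
\]
The $\puis$-linear map $\pi_s\colon M\to\cR$ sending $\eta_i$ to $x_{s,i}$
commutes with $\phi$. Hence
\[
y_s=\pi_s(m)=u_1x_{s,1}+\cdots+u_dx_{s,d}
\]
satisfies $L_fy_s=0$. It is a combination of monomials with coefficients in
$\sum_i\cA u_i\subset\puis_r$, so it is a generalized $p$-Mahler series
satisfying $\pcond r$.

The maps $\pi_s$ are linearly independent over $\Qb$, because the matrix
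$(x_{s,i})$ is triangular with nonzero diagonal entries. A $\cD$-linear map on
$M$ is determined by its value at $m$. So $y_1,\dots,y_d$ are linearly
independent over $\Qb$, and they form the required basis. \qed

\begin{rem}
The argument applies with any operator of $\cL_r$ in place of both $L$ and
$L_f$. For $r=1$, after clearing denominators, this recovers the other main
statement of \cite{FR}: every equation \eqref{eq:mahler} has a full basis of
generalized $p$-Mahler series.
\end{rem}

\section{An elementary proof of Theorem~\ref{thm:abs}}\label{sec:abs}

This section is independent of the preceding four. We prove only
Theorem~\ref{thm:abs}, and not the sharper lower bounds that make up the height
gap theorem of \cite{ABS}.

The ``if'' part is a routine estimate, together with a change of unknown of
the kind used in \cite{BCCD}. For the ``only if'' part, we split $f$ by
exponents modulo $p^n$, a standard device since \cite{Bec94}, and control the
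iterated equation by the coefficients of $f$ through a zero estimate. This
follows the spirit of \cite{CC85}. The growth created by a pole at a periodic
point also underlies \cite[Section~7]{ABS}.

Let $f=\sum f_nz^n\ne0$. An equation for $f$ can be written
\begin{equation}\label{eq:q}
qf=\sum_{i\ge1}b_i\phi^i(f),\qquad q\in\Qb[z],\quad q(0)=1,\quad
b_i\in\Qb[z,z^{-1}].
\end{equation}
For large $n$, this expresses $f_n$ through earlier coefficients, without
division. So all the $f_n$ are $S$-integers of a number field $K$, for a finite
set $S$ of places containing the archimedean ones. We take $K$ large enough to
contain the coefficients of \eqref{eq:q}. Then $\cond r$ is equivalent to
$\log\max(1,|f_n|_v)=O(\psi_r(n))$ for each $v\in S$.

\subsection{The ``if'' part}
Fix $v\in S$ and put $U(x)=\max(1,\max_{n\le x}|f_n|_v)$. Let $W(x)$ be the sum
of the $v$-adic absolute values of the coefficients of $1/q$ of index at most
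$x$. Dividing \eqref{eq:q} by $q$ gives, for some constant $C$,
\[
U(x)\le C\,W(x+C)\,U(x/p+C).
\]
We have $\log W(x)=O(x)$ in general, $\log W(x)=O(\log x)$ if the roots of $q$
are roots of unity, and $W=1$ if $q=1$. Iterating $O(\log x)$ times, we find
that $\log U(x)$ is $O(x)$, $O(\log^2x)$ and $O(\log x)$ respectively. This
settles $r=1$ and $r=2$.

For $r=3$ we reduce to $q=1$. If $\zeta\in\cZ_3$ has order $N$, put
$s_\zeta=1-z^{N/\gcd(N,p)}$. Then $\phi(s_\zeta)/s_\zeta$ is a polynomial
vanishing at $\zeta$. Let $s$ be the product of the $s_\zeta$ over the roots of
$q$, counted with multiplicity. Then $qs$ divides $\phi^i(s)$ for all $i\ge1$,
so $f/s$ solves an equation \eqref{eq:q} with $q=1$. Thus $f/s$ satisfies
$\cond3$, and so does $f$.

\subsection{The ``only if'' part}
There is nothing to prove for $r=1$. Let $r\in\{2,3\}$, let $f$ satisfy
$\cond r$, and suppose that its $p$-Mahler denominator has a nonzero root
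$\beta\notin\cZ_r$. Clearing denominators shows:
\begin{itemize}
\item[$(\dagger)$] in any relation $f=\sum_{i\ge1}c_i\phi^i(f)$ with
$c_i\in\Qb(z)$, some $c_i$ has a pole at $\beta$.
\end{itemize}
If $\beta$ is a root of unity, then $r=3$ and the order of $\beta$ is coprime
to $p$. In that case, replace $p$ by a power such that $\beta^p=\beta$, and
then $f(z)$ by $f(\beta z)$. The growth condition and the $S$-integrality are
preserved, the $\phi^i(f)$ still span a finite-dimensional $\Qb(z)$-space, and
$(\dagger)$ now holds at $1$. It remains to exclude two cases:
\begin{itemize}
\item[(I)] $\beta$ is not a root of unity and $f$ satisfies $\cond2$;
\item[(II)] $\beta=1$ and $f$ satisfies $\cond3$.
\end{itemize}
Below, $n$ is large, and implied constants do not depend on $n$, $j$ or $D$.

Let $d$ be minimal such that $f,\dots,\phi^d(f)$ are linearly dependent over
$\Qb(z)$, and put $F=(f,\dots,\phi^{d-1}(f))$. The relation involves $f$, for
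otherwise splitting its coefficients by exponents modulo $p$ would give a
shorter one. Write it as $f=\sum_{i=1}^da_i\phi^i(f)$. The following zero
estimate is a simple linear case of Nishioka's \cite[Chapter~4]{Nis96}.

\begin{lem}\label{lem:zero}
There is an integer $\kappa$ such that $\val(P\cdot F)\le\kappa D$ for every
$D\ge1$ and every nonzero $P\in\Qb[z]^d$ of degree at most $D$.
\end{lem}

\begin{proof}
Put $g=P\cdot F\ne0$. Up to a fixed common denominator, the $d+1$ series
$g,\dots,\phi^d(g)$ are combinations of the entries of $F$ with polynomial
coefficients of degree $O(D)$. Cramer's rule gives a nontrivial relation
$\sum_{i=0}^dB_i\phi^i(g)=0$ with polynomials $B_i$ of degree $O(D)$. Two of
its nonzero terms have the same valuation. So
$(p^{k}-p^i)\val g=\val B_i-\val B_{k}=O(D)$ for some $i<k$.
\end{proof}

Substitute the equation repeatedly for each $\phi^m(f)$ with $m<n$. This gives
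$f=C_n\cdot\phi^n(F)$, where every entry of $C_n\in\Qb(z)^d$ is a sum of
products $\prod_l\phi^{m_l}(a_{i_l})$ with distinct $m_l\in\{0,\dots,n-1\}$.
The first entry is
\begin{equation}\label{eq:comp}
C_{n,1}=\sum_{i_1+\cdots+i_s=n}\ \prod_{l=1}^s
\phi^{i_1+\cdots+i_{l-1}}(a_{i_l}),
\end{equation}
where $s\ge1$ and $1\le i_l\le d$. Split by exponents modulo $p^n$:
\begin{equation}\label{eq:split}
f=\sum_{0\le j<p^n}z^j\phi^n(g_j),\qquad
C_n=\sum_{0\le j<p^n}z^j\phi^n(R_j),
\end{equation}
with $g_j=\sum_mf_{j+mp^n}z^m$ and $R_j\in\Qb(z)^d$. Then $g_j=R_j\cdot F$.

Let $\prod_\alpha(z-\alpha)$ be a common denominator of the $a_i$, and put
\[
Q=\prod_\alpha\prod_{m=1}^n\bigl(z-\alpha^{p^m}\bigr).
\]
For $m<n$, $\phi^m(z-\alpha)$ divides $\phi^n(z-\alpha^{p^{n-m}})$. So
$\phi^n(Q)C_n$ has polynomial entries, of degree $O(np^n)$. Consequently, for
some integer $D$ with $1\le D=O(n)$ and for all $j$,
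\begin{equation}\label{eq:P}
P_j:=QR_j\in\Qb[z]^d,\qquad \deg Q,\ \deg P_j\le D,\qquad Qg_j=P_j\cdot F .
\end{equation}

\smallskip\noindent\textbf{Case (I).}
By $(\dagger)$, $C_n$ has a pole at $\beta$. So some $R_j$ has a pole at
$\beta^{p^n}$. Consider the linear system
\[
Q'g_j\equiv P'\cdot F\pmod{z^{2\kappa D+1}},
\]
whose unknowns are the coefficients of $Q'\in\Qb[z]$ and $P'\in\Qb[z]^d$, both
of degree at most $D$. It has the nonzero solution $(Q,P_j)$. For any solution,
\[
(Q'P_j-QP')\cdot F=Q\,(Q'g_j-P'\cdot F)
\]
has valuation greater than $2\kappa D$, so $P'=Q'R_j$ by
Lemma~\ref{lem:zero}. Thus every nonzero solution has $Q'\ne0$ and
$Q'(\beta^{p^n})=0$.

The system has size $O(n)$, and its nonzero entries are among the $\pm f_m$
with $m=O(np^n)$. They are $S$-integers of absolute value at most $e^{O(n^2)}$
at each $v\in S$. Cramer's rule gives a nonzero solution whose coordinates are
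$S$-integers of absolute value at most $e^{O(n^3)}$ at these places. The
logarithmic height of a root of $Q'$ exceeds that of its vector of coefficients
by at most $\log2$. Hence
\[
p^nh(\beta)=h(\beta^{p^n})=O(n^3).
\]
So $h(\beta)=0$, and $\beta$ is a root of unity by Kronecker's theorem. This
is a contradiction.

\smallskip\noindent\textbf{Case (II).}
Embed $\Qb$ in $\mathbb C$, and let $\|\cdot\|$ denote the largest modulus of a
coefficient. By Lemma~\ref{lem:zero}, the map
$P\mapsto P\cdot F\bmod z^{\kappa D+1}$ is injective on vectors of degree at
most $D$. Its matrix has size $O(n)$, and its entries are $S$-integers bounded
by $n^{O(1)}$ at each $v\in S$. Its minors are therefore bounded by $n^{O(n)}$
at these places. By the product formula, a nonzero minor has modulus at least
$n^{-O(n)}$. The first $\kappa D+1$ coefficients of $Qg_j$ have modulus at most
$e^{O(n)}\|Q\|$. So \eqref{eq:P} and Cramer's rule give
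\begin{equation}\label{eq:norm}
\|P_j\|\le n^{O(n)}\|Q\|\qquad(0\le j<p^n).
\end{equation}

For $|w-1|\le1/2$, put $G_n(w)=C_{n,1}(w^{1/p^n})$, using principal branches.
By \eqref{eq:comp},
\begin{equation}\label{eq:G}
G_n(w)=\sum_{i_1+\cdots+i_s=n}\ \prod_{l=1}^s
a_{i_l}\bigl(w^{1/p^{i_l+\cdots+i_s}}\bigr).
\end{equation}
Since $|w^{1/p^m}-1|\le|w-1|$ for $m\ge1$, there is $\rho\in(0,1/2)$,
independent of $n$, such that $G_n$ has no pole in $0<|w-1|\le\rho$. Let
$\langle\cdot\rangle$ denote the mean over the circle $|w-1|=\rho$. On this
circle, $|QG_n|\le n^{O(n)}\|Q\|$ by \eqref{eq:split} and \eqref{eq:norm}. For
each of the $O(n)$ roots $\theta$ of $Q$, we have
\[
\langle\log|w-\theta|\rangle=\log\max(\rho,|\theta-1|)
\ge\log(1+|\theta|)-O(1).
\]
As $\|Q\|\le\prod_\theta(1+|\theta|)$, it follows that
\begin{equation}\label{eq:mean}
\langle\log|G_n|\rangle\le O(n\log n).
\end{equation}

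By $(\dagger)$, the number $\mu=\max_i(-\ord_{z=1}a_i)/i$ is positive. As
$z\to1^+$, the functions $(z-1)^{\mu i}a_i(z)$ tend to limits $A_i$, not all
zero. So $(w-1)^{\mu i}a_i(w^{1/p^m})\to A_ip^{\mu im}$ as $w\to1^+$. In
\eqref{eq:G} we have $\sum_li_l(i_l+\cdots+i_s)=(n^2+\sum_li_l^2)/2$. Therefore
\[
\lim_{w\to1^+}(w-1)^{\mu n}G_n(w)=p^{\mu n^2/2}\sigma_n,
\quad\text{where}\quad
\sum_{n\ge0}\sigma_nX^n=\frac1{1-\sum_iA_ip^{\mu i^2/2}X^i}.
\]
This rational function has a pole. So, for some $\varepsilon>0$, we have
$|\sigma_n|\ge\varepsilon^n$ for infinitely many $n$. For these $n$, the pole
of $G_n$ at $1$ has order exactly $\mu n$, and $(w-1)^{\mu n}G_n$ is
holomorphic on $|w-1|\le\rho$. Jensen's inequality and \eqref{eq:mean} yield
\[
\tfrac12\mu n^2\log p+n\log\varepsilon\le\mu n\log\rho+O(n\log n),
\]
which fails for large $n$. This excludes Case (II) and proves
Theorem~\ref{thm:abs}. \qed

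\begin{thebibliography}{BCCD19}

\bibitem[ABS23]{ABS}
B.~Adamczewski, J.~Bell, and D.~Smertnig.
A height gap theorem for coefficients of Mahler functions.
\emph{J. Eur. Math. Soc.}, 25(7):2525--2571, 2023.

\bibitem[And00]{And00}
Y.~Andr\'e.
S\'eries Gevrey de type arithm\'etique. I. Th\'eor\`emes de puret\'e et de
dualit\'e.
\emph{Ann. of Math. (2)}, 151(2):705--740, 2000.

\bibitem[BCCD19]{BCCD}
J.~Bell, F.~Chyzak, M.~Coons, and P.~Dumas.
Becker's conjecture on Mahler functions.
\emph{Trans. Amer. Math. Soc.}, 372(5):3405--3423, 2019.

\bibitem[Bec94]{Bec94}
P.-G.~Becker.
$k$-regular power series and Mahler-type functional equations.
\emph{J. Number Theory}, 49(3):269--286, 1994.

\bibitem[CC85]{CC85}
D.~V.~Chudnovsky and G.~V.~Chudnovsky.
Applications of Pad\'e approximations to Diophantine inequalities in values of
$G$-functions.
In \emph{Number theory (New York, 1983--84)}, Lecture Notes in Math. 1135,
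pages 9--51. Springer, 1985.

\bibitem[FP25]{FP}
C.~Faverjon and M.~Poulet.
Computing basis of solutions of any Mahler equation.
arXiv:2511.18877, 2025.

\bibitem[FR25]{FR}
C.~Faverjon and J.~Roques.
A purity theorem for Mahler equations.
arXiv:2512.10661, 2025.

\bibitem[FR]{FR2}
C.~Faverjon and J.~Roques.
Hahn series and Mahler equations: height gap theorem.
Preprint.

\bibitem[Nis96]{Nis96}
Ku.~Nishioka.
\emph{Mahler functions and transcendence}.
Lecture Notes in Math. 1631. Springer, 1996.

\bibitem[Roq18]{Roq18}
J.~Roques.
On the algebraic relations between Mahler functions.
\emph{Trans. Amer. Math. Soc.}, 370(1):321--355, 2018.

\bibitem[Roq24]{Roq24}
J.~Roques.
Frobenius method for Mahler equations.
\emph{J. Math. Soc. Japan}, 76(1):229--268, 2024.

\bibitem[Wal00]{Wal00}
M.~Waldschmidt.
\emph{Diophantine approximation on linear algebraic groups}.
Grundlehren Math. Wiss. 326. Springer, 2000.

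\end{thebibliography}
\end{document}
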